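\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\medskip\noindent{\sc Definition}.}{\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}.}{\medskip}
\newenvironment{demo}{\medskip\noindent{\sc Proof}.}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ssb}{\mathsf{b}}

\begin{document}
\title{Entropy, Lyapunov exponents and regularity of the Aubry set along the minimizing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
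\maketitle

\begin{abstract}
M.-C.~Arnaud proved that a minimizing measure with zero Lyapunov exponents has an almost everywhere regular support. We treat arbitrary exponents. For an ergodic minimizing measure of a $C^{2,\alpha}$ Tonelli Hamiltonian, we show that:
\begin{enumerate}
\item[$\bullet$] the entropy is at most one half of the sum of the positive exponents;
\item[$\bullet$] if the entropy reaches this bound, or only exceeds an explicit smaller threshold, the Aubry set is tangent to a Lagrangian subspace at almost every point.
\end{enumerate}
With three degrees of freedom, any positive entropy is enough. Examples show that the threshold is optimal, that $C^{2,\alpha}$ cannot be replaced by $C^2$, and that the tangent space can be discontinuous almost everywhere.
\end{abstract}

\begin{center}{\bf R\'esum\'e}\end{center}
Nous d\'eterminons, en fonction des exposants de Lyapunov d'une mesure minimisante, le seuil d'entropie au-del\`a duquel l'ensemble d'Aubry est presque partout tangent \`a un sous-espace lagrangien.

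\medskip
\noindent Key words: minimizing measures, entropy, Lyapunov exponents, weak KAM theory, contingent cones.

\tableofcontents

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n$. A Tonelli Hamiltonian $H:T^*M\to\R$ is a $C^2$ function whose restrictions to the fibers are superlinear and have positive definite Hessians. We write $(\varphi_t)$ for its flow, $X_H$ for its vector field and $L$ for its Lagrangian. An invariant probability measure is {\em minimizing} if it minimizes the mean of $L$ among the invariant ones \cite{Mat}. Such measures are supported in the {\em Aubry set} $\Ac\subset T^*M$, a compact invariant Lipschitz graph over a subset of $M$ \cite{Fa}. We look for dynamical conditions that make this graph better than Lipschitz, in the following sense, taken from \cite{A2}.

\begin{defin}
The {\em contingent cone} $\Cc_xA$ of $A\subset T^*M$ at $x\in A$ consists of the limits, in a chart, of the sequences $t_k(z_k-x)$ with $t_k>0$, $z_k\in A$ and $z_k\to x$. The set $A$ is {\em $1$-regular} at $x$ if some Lagrangian subspace contains $\Cc_xA$. It is {\em $C^1$-regular} at $x$ if some Lagrangian subspace contains all the limits of vectors $v_k\in\Cc_{x_k}A$ with $x_k\to x$.
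\end{defin}

For twist maps of the annulus, M.-C.~Arnaud \cite{A1} showed that an irrational Aubry--Mather set is almost everywhere regular exactly when its exponents vanish. In any dimension, she proved in \cite{A2} that the support of an ergodic minimizing measure with zero exponents is almost everywhere $C^1$-regular; see \cite{A3} for discrete time. The sharpest form of this result is due to K.~Zhang \cite{Z}. Working on $\mathbb T^n$, he showed that all the limits of secants of $\Ac$ lie between the two Green bundles. These theorems yield a Lagrangian tangent space only where the Green bundles coincide, and this happens almost nowhere as soon as one exponent is non-zero.

Yet non-zero exponents are compatible with regularity: as observed in \cite{A2}, a construction of R.~Ma\~n\'e \cite{Man} embeds any Anosov flow in a smooth Aubry set. Is the regularity in such examples an accident of the construction? We show that it is forced when the entropy is large.

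\begin{nota}
For an ergodic minimizing measure $\mu$, we denote by $h(\mu)$ the entropy of $\varphi_1$, and by $\lambda_1\geq\dots\geq\lambda_m>0$ the positive exponents, repeated with multiplicity. For $0\leq k\leq m$, let
$$b_k=\max_{I\subset\{1,\dots,k\}}\ \min\Big(\sum_{i\in I}\lambda_i,\ \sum_{i\leq k,\ i\notin I}\lambda_i\Big).$$
Thus $b_0=b_1=0$, $b_2=\lambda_2$, and $b_{k-1}\leq b_k\leq\frac12(\lambda_1+\dots+\lambda_k)$. We fix $\alpha\in(0,1]$.
\end{nota}

\begin{thm}\label{main}
Let $\mu$ be an ergodic minimizing measure of a $C^{2,\alpha}$ Tonelli Hamiltonian. Assume that $m=0$ or that $h(\mu)>b_{m-1}$. Then there is a measurable Lagrangian bundle $\Lc$ with the following properties.
\begin{enumerate}
\item For $\mu$-almost every $x$, $\Cc_x\Ac\subset\Lc(x)$. Hence $\Ac$ and $\supp\mu$ are $1$-regular at $x$.
\item For every $\eps>0$ there is a compact set $J\subset\supp\mu$ with $\mu(J)>1-\eps$ such that, if $x_k\in J$ and $z_k\in\Ac$ both tend to $x$, every limit of $t_k(z_k-x_k)$ lies in $\Lc(x)$. Hence $J$ is everywhere $C^1$-regular.
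\item If $m=n-1\geq1$, there is $\beta>0$ such that, for $\mu$-almost every $x$,
$$\dist(z-x,\Lc(x))=O(|z-x|^{1+\beta})\quad\text{as $z\to x$ in $\Ac$.}$$
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The conclusions of theorem \ref{main} hold if $2h(\mu)=\lambda_1+\dots+\lambda_m$. They also hold, with $m=n-1$, if $\dim M=3$ and $h(\mu)>0$.
\end{cor}

The first condition is satisfied both by the measures with zero exponents and by the volume of a conservative Anosov flow in Ma\~n\'e's construction. Theorem \ref{main} comes from a statement that needs no assumption on the measure. The sign $\bot$ always refers to the symplectic form $\omega$.

\begin{thm}\label{general}
Let $\mu$ be an ergodic minimizing measure of a $C^{2,\alpha}$ Tonelli Hamiltonian. There exist $k\in\{0,\dots,m\}$ and a measurable isotropic bundle $\Nc$ of dimension $n-m+k$ such that
$$h(\mu)\leq b_k\qquad\text{and}\qquad \Cc_x\Ac\subset\Nc(x)^\bot\quad\text{for $\mu$-almost every $x$.}$$
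In particular, $h(\mu)\leq b_m\leq\frac12(\lambda_1+\dots+\lambda_m)$.
\end{thm}

When $m=0$, the theorem of \cite{A2} needs only $H\in C^2$ and gives the $C^1$-regularity of the whole support almost everywhere. Neither feature survives in positive entropy, and our threshold cannot be lowered.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $m\geq1$, $\lambda_1\geq\dots\geq\lambda_m>0$ and $\eps>0$. Some $C^\infty$ Tonelli Hamiltonian has an ergodic minimizing measure with these positive exponents and $h(\mu)>b_{m-1}-\eps$, whose support is almost nowhere $1$-regular. Another has one with the same positive exponents and $h(\mu)>b_m-\eps$.
\item With $\dim M=3$, some $C^\infty$ Tonelli Hamiltonian has an ergodic minimizing measure of positive entropy whose support is almost nowhere $C^1$-regular.
\item With $\dim M=3$, some $C^2$ Tonelli Hamiltonian has an ergodic minimizing measure of positive entropy whose support is almost nowhere $1$-regular.
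\end{enumerate}
\end{thm}

We do not settle the borderline case $h(\mu)=b_{m-1}>0$. Nor do we decide whether the equality $2h(\mu)=\sum\lambda_i>0$ forces the $C^1$-regularity of the whole support.

Other earlier works are related to ours:
\begin{enumerate}
\item[$\bullet$] Ruelle's inequality \cite{R} gives $h(\mu)\leq\sum\lambda_i$. The quantity $h(\mu)-\frac12\sum\lambda_i$ appears in N.~Anantharaman's selection principle for minimizing measures \cite{An}.
\item[$\bullet$] We split the entropy along the fast unstable manifolds, following F.~Ledrappier and L.-S.~Young \cite{LY}; lemma \ref{ruelle} is a variant of their transverse estimate. The affine structure that we use on the quotients is familiar from the theory of normal forms \cite{KS}.
\item[$\bullet$] The inequality of proposition \ref{key} is a quantitative relative of the semi-concavity arguments of \cite{A2,Z}. For the directions with zero exponent, we rely on \cite{A2}.
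\end{enumerate}

In section \ref{sec2}, we show that a typical point is surrounded, at all small scales, by points of the support lying in the directions that carry entropy. In section \ref{sec3}, minimality makes these directions orthogonal to the Aubry set, and theorems \ref{main} and \ref{general} follow. Section \ref{sec4} contains the examples.

\section{Entropy and unstable directions}\label{sec2}
In this section, $f$ is a $C^{1,\alpha}$ diffeomorphism of a closed manifold, which we embed in some $\R^D$, and $\mu$ is an ergodic probability measure. Its distinct positive exponents are $\chi_1>\dots>\chi_s$, and $E_1,\dots,E_s$ are their Oseledets bundles.

\begin{prop}\label{surround}
There exist $\kappa\in(0,1]$ and measurable invariant bundles $V_j\subset E_j$ such that:
\begin{enumerate}
\item $h_\mu(f)\leq\sum_j\chi_j\dim V_j$;
\item for almost every $x$, every $\eps>0$ and every small enough $\rho>0$, each linear form $\ell$ on $V_j(x)$ admits $y\in\supp\mu$ and $v\in V_j(x)$ with
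$$|v|\leq\rho,\qquad|y-x-v|\leq\rho^{1+\kappa},\qquad\ell(v)\geq\rho^{1+\eps}\|\ell\|.$$
\end{enumerate}
\end{prop}

By Ruelle's inequality we may assume $s\geq1$. We use the following theorem; see \cite[Proposition 3.1]{LS} and \cite[part I, Corollary 5.3]{LY}, and \cite{Br} for the class $C^{1,\alpha}$. {\em There is a measurable partition $\xi$ such that $f^{-1}\xi$ refines $\xi$, $H(f^{-1}\xi\,|\,\xi)=h_\mu(f)$, and almost every atom has a backward iterate contained in a local unstable manifold.} In particular, the diameter of $f^{-k}(\xi(x))$ tends to zero exponentially fast.

\subsection{Reduction to affine spaces}
\begin{defin}
The {\em rate} of a sequence $(e_k)_{k\geq0}$ in $\R^D$ is $-\limsup\frac1k\log|e_k|$. The {\em uniform rate} of a family $(e_k(y))$, $y\in Y$, is the rate of $\sup_Y|e_k(y)|$.
\end{defin}

\begin{lemma}\label{linear}
There is $\kappa_0\in(0,\chi_s]$ such that the following holds for almost every $x$. Let $Y$ be a set on which $e_k(y)=f^{-k}y-f^{-k}x$ has a positive uniform rate. Then, for $y\in Y\setminus\{x\}$, the rate of $e_k(y)$ is one of the $\chi_j$. If all these rates are at least $\chi_j$, there is a bounded map $v:Y\to E_j(x)$ such that $e_k(y)-Df^{-k}v(y)$ has uniform rate at least $\chi_j+\kappa_0$.
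\end{lemma}

\begin{demo}
Take $x$ Oseledets regular. Suppose that the uniform rate is at least $\theta>0$, and put $\theta'=(1+\alpha)\theta$. For large $k$, let $\hat e_k=\exp_{f^{-k}x}^{-1}(f^{-k}y)$. Both $\hat e_k-e_k$ and $\hat e_{k+1}-Df^{-1}\hat e_k$ have uniform rate at least $\theta'$.

For an exponent $\chi$ of any sign, let $c_k$ be the corresponding Oseledets component of $Df^k\hat e_k$. The Oseledets projections grow subexponentially along the orbit, so $c_{k+1}-c_k$ has uniform rate at least $\theta'-\chi$. If $\chi\geq\theta'$, the same bound holds for $c_k$. If $\chi<\theta'$, then $c_k$ converges at that rate to a bounded limit $v_\chi(y)$, which is zero if the rate of $e_k(y)$ exceeds $\chi$. Applying $Df^{-k}$, we find that
$$e_k(y)-\sum_{\theta\leq\chi<\theta'}Df^{-k}v_\chi(y)\quad\text{has uniform rate at least }\theta'.$$
Apply this to a single $y\neq x$, with $\theta$ its rate, which is finite because $f$ is Lipschitz. It shows that $\theta$ is an exponent.

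If all the rates are at least $\chi_j$, the formula improves the uniform rate from $\theta$ to $\min(\theta',\chi_j)$. After finitely many steps we may take $\theta=\chi_j$, and one more application gives the result.
\end{demo}

Let $\xi_j(x)$ be the set of $y\in\xi(x)$ such that $f^{-k}y-f^{-k}x$ has rate at least $\chi_j$. Let $\xi_0$ be the partition into points. Then $\xi_s=\xi$ and $f^{-N}\xi_j=f^{-N}\xi\vee\xi_j$ for $N\geq0$. We now fix $j\geq1$ and write $\eta=\xi_j$, $\chi=\chi_j$.

Consider the vector space of all sequences in $\R^D$, modulo those of rate greater than $\chi$. Let $[y]$ be the class of $(f^{-k}y)$. We embed $E_j(x)$ in this space by $v\mapsto(Df^{-k}v)$. The shift defines a linear automorphism that sends $[y]$ to $[fy]$ and extends $Df$; we still call it $Df$.

By lemma \ref{linear}, $y\mapsto[y]$ maps $\eta(x)$ to a bounded part of $[x]+E_j(x)$, and its fibers are the atoms of $\xi_{j-1}$. If $\eta$ is measurable, we select measurably a typical point in each atom, and read $[y]$ in the space $E_j$ of that point. Hence $\xi_{j-1}$ is measurable too. By descending induction, all the $\xi_j$ are measurable.

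\begin{nota}
Push the conditional measure of $\mu$ on $\eta(x)$ forward by $y\mapsto[y]$. Let $S(x)$ be the support of the image, and $V_j(x)\subset E_j(x)$ the direction of its affine span. The set $S(x)$ is compact, and both objects depend only on the atom. For $k\in\mathbb Z$, the same construction for $f^{-k}\eta$ gives $S_k(x)=Df^{-k}S(f^kx)$.
\end{nota}

Since these partitions increase with $k$, we have almost everywhere
$$[x]\in S_{k+1}(x)\subset S_k(x).$$
Hence $V_j(fx)\subset DfV_j(x)$. By ergodicity, $d=\dim V_j$ is constant and $V_j$ is invariant. If $d=0$, then $\xi_{j-1}=\xi_j$ modulo null sets, and there is nothing to prove for this $j$. We assume $d\geq1$.

Extend a linear form $\ell$ on $V_j(x)$ to an affine function on $[x]+V_j(x)$; the additive constant will be irrelevant. Put
$$M_k(\ell)=\max_{S_k(x)}\ell,\qquad w_k(\ell)=\max_{S_k(x)}\ell-\min_{S_k(x)}\ell.$$
Each $w_k$ is a norm on $V_j(x)^*$.

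Let $\phi(x)$ be the logarithm of the maximum, or of the minimum, of $w_0$ on the Euclidean unit sphere. As $S(fx)\subset DfS(x)$, the function $\phi\circ f-\phi$ is bounded above. The ergodic theorem and recurrence then give $\phi(f^kx)=o(|k|)$. So, for almost every $x$ and uniformly in $\ell$,
\begin{equation}\label{width}
w_k(\ell)=\|\ell\|\,e^{-\chi k+o(|k|)}\qquad(k\to\pm\infty).
\end{equation}

\subsection{A Ruelle inequality for the bundles $V_j$}
Put $h_j=H(f^{-1}\xi_j|\xi_j)=H(f^{-1}\xi|\xi_j)$. These numbers are finite, $h_0=0$ and $h_s=h_\mu(f)$. The next lemma therefore gives the first part of proposition \ref{surround}.

\begin{lemma}\label{ruelle}
We have $h_j-h_{j-1}\leq d\chi$.
\end{lemma}

\begin{demo}
Fix $\eps>0$. Give $V_j(x)$ the norm dual to $\sup_{k\geq0}e^{-k(\chi+\eps)}w_{-k}$, which is finite by (\ref{width}). This norm depends only on $\eta(x)$. For it, $S(x)$ has diameter at most $1$ and $\|Df\|\leq e^{\chi+\eps}$.

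On each atom, choose measurably affine coordinates whose sup norm is equivalent to this norm, with constants depending only on $d$. Let $\Qc_l$ be the refinement of $\eta$ given by the dyadic cubes of side $2^{-l}$. Then $H(\Qc_l|\eta)<\infty$, and $\Qc_l$ increases to $\xi_{j-1}$. An atom of $f^N\Qc_l\vee\eta$ meets at most $C_de^{Nd(\chi+\eps)}$ atoms of $\Qc_l$. Expanding $H(f^{-N}\eta\vee\Qc_l|\eta)$ in two ways, we get
\begin{align*}
H(f^{-N}\eta|\eta)-H(f^{-N}\eta|\Qc_l)&=H(\Qc_l|\eta)-H(f^N\Qc_l|\eta)\\
&\leq H(\Qc_l|f^N\Qc_l\vee\eta)\leq Nd(\chi+\eps)+\log C_d.
\end{align*}
As $l\to\infty$, the left-hand side tends to $N(h_j-h_{j-1})$. Let $N\to\infty$, then $\eps\to0$.
\end{demo}

\subsection{Typical points are surrounded}
\begin{lemma}\label{interior}
For $x$ in a set of positive measure, $[x]$ is in the relative interior of the convex hull of $S(x)$.
\end{lemma}

\begin{demo}
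On an atom of $\eta$, use the norm dual to $w_0$. By compactness, the balls of radius $1/8$ centered on $S$ all have mass at least $2\delta$, for some $\delta>0$. By (\ref{width}), if $N$ is large, $S_N(x)$ has diameter at most $1/8$ outside a set of mass $\delta$. Considering the ball centered at a minimum point of $\ell\neq0$, we see that
$$M_N(\ell)<M_0(\ell)-\tfrac12w_0(\ell)$$
with conditional probability at least $\delta$. Fix $\delta$ and $N$ that work on a union $G$ of atoms with $\mu(G)>0$.

Let $g_k(x)$ be the number of $i\in[0,k)$ with $f^{iN}x\in G$, and let $\theta=\mu(G)/2$. By the ergodic theorem, the set $G'=\{\lim g_k/k>\theta\}$ has positive measure.

We now work in one atom of $\eta$, with its conditional measure. Say that a fixed form $\ell\neq0$ {\em drops at step $i$} if
$$M_{(i+1)N}(\ell)<M_{iN}(\ell)-\tfrac12w_{iN}(\ell).$$
This event is $f^{-(i+1)N}\eta$-measurable. Given $f^{-iN}\eta$, it has probability at least $\delta$ when $f^{iN}x\in G$. Thus $(1-\delta)^{-g_k}\,{\bf 1}_{\{\text{no drop at steps }i<k\}}$ is a supermartingale. Consequently, the probability that $g_k\geq\theta k$ and that $\ell$ has no drop before step $k$ is at most $(1-\delta)^{\theta k}$.

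Choose an $e^{-\eps k}$-net of the unit sphere of $w_0$, with at most $(3e^{\eps k})^d$ elements, where $e^{\eps d}(1-\delta)^\theta<1$. By the Borel--Cantelli lemma, for almost every $x\in G'$ and all large $k$, every form of the $k$-th net drops before step $k$.

Suppose that, for such an $x$, a unit form $\ell$ attains its maximum on $S(x)$ at $[x]$. Normalize all affine functions to vanish at $[x]$, and take $\ell'$ in the $k$-th net with $w_0(\ell'-\ell)\leq e^{-\eps k}$. By (\ref{width}), uniformly for $i<k$,
$$M_{iN}(\ell')\leq w_{iN}(\ell'-\ell)\leq e^{-\eps k+o(k)}w_{iN}(\ell'),$$
whereas $M_{(i+1)N}(\ell')\geq0$. For large $k$, the form $\ell'$ has no drop before step $k$. This is a contradiction.
\end{demo}

We can now prove the second part of proposition \ref{surround}. By lemmas \ref{linear} and \ref{interior}, there are a constant $C_0$ and a set $G''$ of positive measure with the following property. For $x'\in G''$ and $\ell'\in V_j(x')^*$, there exist $y'\in\supp\mu$ and $v'\in V_j(x')$ such that $|v'|\leq C_0$, $\ell'(v')\geq\|\ell'\|/C_0$ and
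$$|f^{-k}y'-f^{-k}x'-Df^{-k}v'|\leq C_0e^{-(\chi+\kappa_0/2)k}\quad\text{for all }k\geq0.$$
For a typical $x$, let $k$ be the first time at which $x'=f^kx\in G''$ and $C_0\|Df^{-k}|V_j(x')\|\leq\rho$. The ratio of consecutive visit times tends to $1$, so $e^{-\chi k}=\rho^{1+o(1)}$ as $\rho\to0$. The form $\ell'=\ell\circ Df^{-k}$ has norm $\rho^{1+o(1)}\|\ell\|$, uniformly in $\ell$. Then $y=f^{-k}y'$ and $v=Df^{-k}v'$ are as required, with $\kappa=\kappa_0/(4\chi_1)$.

\section{Weak KAM solutions and Oseledets bundles}\label{sec3}
Here $H$ is $C^{2,\alpha}$, and so is $L$. We add a constant to $H$ so that the minimizing measures have zero action. In cotangent coordinates, $\omega(v,w)=v_p\cdot w_q-w_p\cdot v_q$.

\subsection{Weak KAM theory and Green bundles}
We recall from \cite{Fa} that $H$ is constant on $\Ac$, and that a weak KAM solution $u:M\to\R$ satisfies
$$u(\gamma(b))-u(\gamma(a))\leq\int_a^bL(\gamma,\dot\gamma)\,dt$$
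for every curve $\gamma$, with equality for the projections of the orbits of $\Ac$.

The Green bundles $G_\pm(x)=\lim_{t\to\pm\infty}D\varphi_t\ker D\pi(\varphi_{-t}x)$, where $\pi:T^*M\to M$, are defined on $\Ac$. They are the graphs of symmetric forms $Q_-\leq Q_+$. Put $R=G_-\cap G_+$, and let $E^s\oplus E^c\oplus E^u$ be the Oseledets splitting of $\mu$. We need two results of Arnaud.
\begin{enumerate}
\item[$\bullet$] Almost everywhere, $X_H\in R\subset E^c$ and $\dim R=n-m$ \cite[Theorem 2 and section 2]{A2}.
\item[$\bullet$] If $x\in\Ac$ and $(X,Y)\in\Cc_x\Ac$, then for every $Z\in\R^n$ \cite[section 4.4]{A2},
$$2Y\cdot Z\leq Q_+(Z,Z)+Q_+(X,X)-Q_-(X-Z,X-Z).$$
\end{enumerate}
The last inequality shows that the linear form $Y-Q_-X$ is bounded above on $\ker(Q_+-Q_-)$, so it vanishes there. This means that
\begin{equation}\label{green}
\Cc_x\Ac\subset R(x)^\bot.
\end{equation}

\subsection{Comparison between two orbits of the Aubry set}
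Near $x$, we use the cotangent lift of the exponential chart of $M$ at $\pi(x)$, for a fixed smooth metric.

\begin{prop}\label{key}
There is $C>0$ with the following property. Let $T\geq2$, $x,y,z\in\Ac$ and $v\in T_x(T^*M)$, with $|y-x|$, $|z-x|$ and $|v|$ at most $\rho\leq e^{-CT}$. Then $w=z-y+v$ satisfies
$$\omega(v,w)\leq C|w|^2+C|D\varphi_{-T}v|^2+e^{CT}\rho^{2+\alpha}.$$
\end{prop}

\begin{demo}
Use the exponential charts centered at $\pi\varphi_t(x)$, with a parallel frame. In these moving charts, the Lagrangian has second derivatives in position and velocity that are bounded and $\alpha$-H\"older near $0$, uniformly in $x$ and $t$. Let $I$ be the second variation of the action on $[-T,0]$ at the zero curve, and let $Y(t)=D\pi D\varphi_tv$ be the Jacobi field of $v$.

Take cut-off functions $\theta_1,\theta_2$ with bounded derivatives, such that $\theta_1(-T)=0$, $\theta_1=1$ on $[1-T,0]$, $\theta_2=0$ on $[-T,-1]$ and $\theta_2(0)=1$. The variation $\zeta=\theta_2w_q-\theta_1Y$ satisfies $\zeta(-T)=0$ and $\zeta(0)=z_q-y_q$. This variation and the projected orbits of $y$ and $z$ have $C^1$ norms $e^{O(T)}\rho$. So all our curves stay in the charts if $C$ is large.

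Add $\zeta$ to the projected orbit of $y$, and subtract it from that of $z$. The property of $u$ and Taylor's formula give
\begin{align*}
u(z_q)-u(y_q)&\leq y_p\cdot\zeta(0)+\tfrac12I(\zeta,\zeta)+e^{O(T)}\rho^{2+\alpha},\\
u(y_q)-u(z_q)&\leq -z_p\cdot\zeta(0)+\tfrac12I(\zeta,\zeta)+e^{O(T)}\rho^{2+\alpha}.
\end{align*}
Their sum reads
$$(w_p-v_p)\cdot(w_q-v_q)\leq I(\zeta,\zeta)+e^{O(T)}\rho^{2+\alpha}.$$
Since $Y$ is a Jacobi field, integration by parts on $[1-T,0]$ yields
$$I(\theta_1Y,\theta_1Y)=v_p\cdot v_q+O(|D\varphi_{-T}v|^2),\qquad I(\theta_1Y,\theta_2w_q)=v_p\cdot w_q.$$
Finally, $I(\theta_2w_q,\theta_2w_q)=O(|w|^2)$. After substitution, the terms $v_p\cdot v_q$ cancel and the stated inequality remains.
\end{demo}

The map $\varphi_t$ is ergodic for all but countably many $t$. Rescaling time, we assume that $\varphi_1$ is ergodic. Cutting off $X_H$ far from $\Ac$ and compactifying the fibers, we can apply proposition \ref{surround} to $\varphi_1$ and to $\varphi_{-1}$. We obtain bundles $V^u=\bigoplus V_j^u\subset E^u$ and $V^s=\bigoplus V^s_j\subset E^s$.

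\begin{prop}\label{ortho}
There is $\beta\in(0,1]$ such that, for almost every $x$ and every $v\in V^u(x)\oplus V^s(x)$,
$$\omega(v,z-x)=O(|z-x|^{1+\beta})\quad\text{as $z\to x$ in $\Ac$.}$$
\end{prop}

\begin{demo}
Replacing $H(q,p)$ by $H(q,-p)$ reverses time, so it suffices to treat $V_j^u$. Put
$$\tau=\frac{\alpha}{2C},\qquad\gamma=\min\Big(\kappa,\frac\alpha2,\lambda_m\tau\Big),\qquad\rho=|z-x|^{2/(2+\gamma)},\qquad T=\tau\log\frac1\rho.$$
Let $\ell$ be the restriction of $\omega(\cdot,z-x)$ to $V^u_j(x)$. Take $y$ and $v$ from proposition \ref{surround}, with $\eps=\gamma/4$. Passing from the embedding to the chart costs $O(\rho^2)$, so
$$w=z-y+v=z-x+O(\rho^{1+\kappa}).$$
Hence $|w|^2=O(\rho^{2+\gamma})$ and $\omega(v,w)=\ell(v)+O(\rho^{2+\gamma})$. Moreover $e^{CT}=\rho^{-\alpha/2}$ and, for small $\rho$,
$$|D\varphi_{-T}v|^2\leq e^{-\lambda_mT}\rho^2\leq\rho^{2+\gamma}.$$
Proposition \ref{key}, applied with a constant multiple of $\rho$, gives
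$$\rho^{1+\gamma/4}\|\ell\|\leq\ell(v)=O(\rho^{2+\gamma}).$$
Thus $\|\ell\|=O(|z-x|^{1+\beta})$ with $\beta=\gamma/(4+2\gamma)$.
\end{demo}

\subsection{Proof of theorems \ref{main} and \ref{general}}
Let $v'\in V^u(x)$. Apply proposition \ref{surround} to $\ell=\omega(v',\cdot)$ on $V^s_j(x)$, and proposition \ref{ortho} to the point $y$ that it provides. We get $\rho^{1+\eps}\|\ell\|=O(\rho^{1+\beta}+\rho^{1+\kappa})$ for every $\eps>0$, so $\ell=0$. Hence $V^u\bot V^s$.

The bundles $E^u$, $E^s$ and $R$ are isotropic, and $E^c\bot(E^s\oplus E^u)$. Therefore
$$\Nc=R\oplus V^u\oplus V^s$$
is isotropic, of dimension $n-m+k$, where $k=\dim V^u+\dim V^s$. By (\ref{green}) and proposition \ref{ortho}, $\Cc_x\Ac\subset\Nc(x)^\bot$ almost everywhere.

The form $\omega$ puts the Oseledets spaces of $\chi_j$ and $-\chi_j$ in duality. So $\dim V_j^u+\dim V_j^s$ is at most the multiplicity of $\chi_j$. By proposition \ref{surround}, there are then two disjoint subfamilies of $(\lambda_1,\dots,\lambda_m)$, with $k$ terms in all, each with sum at least $h(\mu)$. Replacing these terms, in order, by $\lambda_1,\dots,\lambda_k$ does not decrease either sum. Hence $h(\mu)\leq b_k$, and theorem \ref{general} is proved.

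Under the hypothesis of theorem \ref{main}, we must have $k=m$. Then $\Lc=\Nc$ is Lagrangian, which gives the first assertion. It follows that
$$\sup\Big\{\frac{\dist(z-x,\Lc(x))}{|z-x|}\ ;\ z\in\Ac,\ 0<|z-x|<r\Big\}$$
tends to zero with $r$ almost everywhere. By the theorems of Egorov and Lusin, there is a compact set $J$ of measure greater than $1-\eps$ on which the convergence is uniform and $\Lc$ is continuous. This is the second assertion.

If $m=n-1\geq1$, then $h(\mu)>0$, so $X_H\neq0$ and $R=\R X_H$ almost everywhere. As $H$ is constant on $\Ac$, we have $\omega(X_H(x),z-x)=O(|z-x|^2)$. With proposition \ref{ortho}, this gives the third assertion.

For corollary \ref{cor}, note that $\frac12\sum\lambda_i>b_{m-1}$ if $m\geq1$. If $n=3$ and $h(\mu)>0$, then $m\leq2$ because the flow direction has exponent zero, and $m\geq2$ because $h(\mu)\leq b_m$. The threshold is then $b_1=0$.

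\section{Proof of theorem \ref{sharp}}\label{sec4}
\subsection{Optimality of the threshold}
\begin{lemma}\label{lamination}
For every $\lambda>0$, some $C^\infty$ Tonelli Hamiltonian on a surface has an ergodic minimizing measure $\nu$, with $\lambda$ as its only positive exponent, whose support is almost nowhere $1$-regular.
\end{lemma}

\begin{demo}
On a closed hyperbolic surface, take a homology class that lies in no proper rational subspace. By \cite{Mat}, it is the rotation vector of a minimizing measure for $\frac12|v|^2$ minus a suitable closed $1$-form. The closed orbits in its support project to disjoint simple curves, whose classes span a proper rational subspace. Hence some ergodic component $\nu$ is not periodic. We multiply the Hamiltonian by a constant so that the exponent is $\lambda$, and put $K=\supp\nu$.

In the energy level, give the orbits passing near $x$ their horocyclic coordinates $(s,u)$. The holonomy from $x$ to $\varphi_tx$ is $(s,u)\mapsto(e^{-\lambda t}s,e^{\lambda t}u)$. Let $D_\delta$ be the set of $x\in K$ near which an orbit of $K$ satisfies $|s|\leq|u|\leq\delta$ and $u\neq0$.

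A typical $x$ is recurrent and not periodic. Its orbit thus returns with $(s,u)$ arbitrarily small and $u\neq0$, since a return with $u=0$ would make it asymptotic to a closed orbit. For $T=\lambda^{-1}\log(\delta/|u|)$, we then have $\varphi_tx\in D_\delta$ on $[T/2,T]$. The ergodic theorem gives $\nu(D_\delta)\geq1/2$.

Letting $\delta\to0$, we get $\Cc_xK\not\subset\R X_H\oplus E^s$ on a set of positive measure, hence almost everywhere. The same holds for $E^u$. Modulo $X_H$, the span of $\Cc_xK$ is a measurable invariant subbundle of the plane bundle $E^s\oplus E^u$, contained in neither factor. So it is the whole plane, which is not isotropic.
\end{demo}

Let $k\geq2$, let $I$ realize $b_k$, and let $\tau$ be large. Consider the diagonal matrix with entries $e^{\tau\lambda_i}$ for $i\in I$ and $e^{-\tau\lambda_i}$ for the other $i\leq k$. In $[0,1]^k$, there is room for an affine horseshoe with this linear part and at least $4^{-k}e^{\tau b_k}$ branches. Extend it to a diffeomorphism of the sphere $S^k$, and let $X$ be the vector field of its suspension with roof $\tau$. The suspension $\mu_k$ of the uniform Bernoulli measure has entropy at least $b_k-(k\log4)/\tau$. For $k=1$, take instead the Dirac mass at a zero, with eigenvalue $\lambda_1$, of a vector field on the circle.

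For Ma\~n\'e's Hamiltonian $\frac12|p|^2+p(X)$, the measure $\mu_k$, placed on the zero section, is minimizing. The linearized flow along this section is triangular, and its diagonal blocks are the linearized flow of $X$ and its dual. So the positive exponents are $\lambda_1,\dots,\lambda_k$. The case $k=m$ gives the second example of assertion 1.

For the first one, take $k=m-1$ and add the Hamiltonian of lemma \ref{lamination}, with $\lambda=\lambda_m$, on the product manifold. (If $m=1$, use $\nu$ alone.) The measure $\mu_{m-1}\times\nu$ is minimizing. It is ergodic for all but countably many $\tau$, since the eigenfrequencies of the suspension are $2\pi\mathbb Z/\tau$. Its entropy is at least that of $\mu_{m-1}$, and the contingent cones of its support contain those of $K$.

\subsection{From horseshoes to Tonelli Hamiltonians}
Let $g$ be a smooth diffeomorphism of $S^2$ with an affine horseshoe $\Lambda\subset(0,1)^2$ having six branches, labelled $0,1,\sa,\ssb,\sa',\ssb'$. Each branch has linear part ${\rm diag}(100,\Delta/100)$, where its Jacobian $\Delta\in\{\frac12,1,2\}$ will be chosen later. The future of an itinerary determines the coordinate $c_1$, and its past determines $c_2$. We write $(e_1,e_2)$ for the canonical basis.

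For a $C^1$ function $F$ on $S^2$, consider the map
$$g_F(c,p)=\big(g(c),\,(p+dF(c))\circ Dg(c)^{-1}\big).$$
By hyperbolicity, it has a unique continuous invariant section $\sigma_F$ over each compact invariant subset of $\Lambda$. This section depends linearly and continuously on $F\in C^1$. It equals $d\Phi$ if $F=\Phi\circ g-\Phi$ near the subset.

\begin{lemma}\label{realize}
Let $F$ be of class $C^r$, $2\leq r\leq\infty$, and small in the $C^2$ norm. Assume that $\int Fd\nu'\geq0$ for every invariant probability $\nu'$ on $\Lambda$, with equality for an ergodic one $\nu$. Then some $C^r$ Tonelli Hamiltonian on a closed $3$-manifold has $g_F$ as a symplectic return map in an energy level, near the graph of $\sigma_F$, with return time $1$. Moreover, the suspension of the lift of $\nu$ by $\sigma_F$ is minimizing.
\end{lemma}

\begin{demo}
Let $M$ be the mapping torus of $g$, with coordinates $(c,t)$, $0\leq t\leq1$, and dual coordinates $(p,E)$. Let $\hat\Lambda$ be the suspension of $\Lambda$, seen also in the zero section. On each branch, choose functions $a_1(t)$, $a_2(t)$ with $a_1'<0<a_2'$, equal to $e^{-t}$, $e^t$ near $t=0$ and to $100^{-2}e^{1-t}$, $(100/\Delta)^2e^{t-1}$ near $t=1$. Then $\frac12(a_1p_1^2-a_2p_2^2)$ is well defined and smooth near $\hat\Lambda$. Its time-one map $\Psi$ is exact symplectic and fixes the zero section. It satisfies
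$$E\circ\Psi=E+\tfrac12(-a_1'p_1^2+a_2'p_2^2).$$
Extend this function to $K_0=E+\frac12|p|^2$ on $T^*M$, using a metric on the fibers $\{t={\rm const}\}$.

Let $W\geq0$ be a smooth function on $M$ that vanishes exactly on an isolating neighborhood of $\hat\Lambda$. Let $\Theta\geq0$ be smooth, fiberwise convex and superlinear on $T^*M$, and zero near the zero section. Then $H_0=e^{K_0}-1+\Theta-W$ is Tonelli. Its Lagrangian is at least $W$, with equality only at the velocity $\partial_t$.

Thus $0$ is a critical subsolution, and the Aubry set is $\hat\Lambda$. Every weak KAM solution is constant on this transitive set. An orbit of the Ma\~n\'e set is calibrated by such a solution and is asymptotic to $\hat\Lambda$ at both ends, so it has zero action. Hence the Ma\~n\'e set is also $\hat\Lambda$.

Let $\theta$ be a bump function on $(0,1)$ with integral $1$, and put $K=(E-\theta(t)F(c))\circ\Psi$. Add to $H_0$ the product of $e^K-e^{K_0}$ by a fixed cut-off function equal to $1$ near $\hat\Lambda$. We obtain a Tonelli Hamiltonian $H$, $C^2$-close to $H_0$, and equal to $e^K-1$ on a fixed small neighborhood of $\hat\Lambda$. The Ma\~n\'e set depends upper semi-continuously on the Hamiltonian \cite{Be}, so the minimizing measures of $H$ are supported in this neighborhood.

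There, $\Psi$ conjugates the flow on $\{K=k\}$ to that of $E-\theta F$, run at speed $e^k$. The latter projects to the flow of $\partial_t$, and its return map is $g_F$. An ergodic measure on $\{K=k\}$ thus lies over the suspension of some $\nu'$. As $\Psi$ is exact, its action is
$$e^k\Big(k+\int Fd\nu'\Big)-(e^k-1)\geq e^k(k-1)+1\geq0.$$
For the lift of $\nu$ to $\{K=0\}$, the action is zero.
\end{demo}

The $C^1$ flow preserves both notions of regularity. To prove assertions 2 and 3, it is therefore enough to find $\nu$ of positive entropy, and $F$, such that the graph of $\sigma_F$ over $\supp\nu$ is almost nowhere regular in the required sense.

\subsection{A subshift with long forced words}
We define {\em generators} $0,1,w_1,w_2,\dots$ by induction. Let $B_k$ be a concatenation of $0,1,w_1,\dots,w_{k-1}$ that contains every concatenation of $k$ of these words. Take $r_k\geq|B_k|$, with $r_1$ large and $r_k\geq2r_{k-1}$. Writing $r=r_k$, put
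$$u_k=\sa\ssb^{r}\sa\ssb^{r+1}\cdots\sa\ssb^{2r-1}\sa,\qquad w_k=u_kB_ku_k',$$
where $u_k'$ is $u_k$ written with primed letters. Then $r^2\leq|u_k|\leq2r^2$.

Concatenate independent generators, drawn with positive probabilities and finite mean length. The resulting stationary measure $\nu$ is a factor of an aperiodic positive recurrent Markov chain, so it is ergodic. The free choices between $0$ and $1$ give it positive entropy. Its support $\Sigma\subset\Lambda$ is the closure of the set of all concatenations.

Any subword of $w_k$ of length $10r_k$ contains $\sa\ssb^i\sa$ or $\sa'\ssb'^{\,i}\sa'$ with $r_k\leq i<2r_k$. This marker determines $k$ and its own position in $w_k$. Hence:

\medskip
$(*)$ {\em Such a subword occurs in $\Sigma$ only at its own position in a copy of $w_k$. In a concatenation, this copy lies inside one generator $w_j$, with $j\geq k$.}

\subsection{A smooth example that is not $C^1$-regular}
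Take $\Delta=1$ for $0,1$, $\Delta=\frac12$ for $\sa,\ssb$, and $\Delta=2$ for $\sa',\ssb'$. Every generator then has total Jacobian $1$.

Fix $k$, and put $r=r_k$, $l=|w_k|-10r$ and $\eps_k=2^{-r^2/2}$. Choose $z\in\Lambda$ whose forward itinerary begins with $w_k$. For $0\leq j\leq l$, let $C_j$ be the cylinder of the points whose forward itinerary has the same first $10r$ letters as that of $g^jz$. Put
$$q_j(c)=\frac{(c_1-(g^jz)_1)(c_2-(g^jz)_2)}{\det Dg^j(z)}.$$
Then $q_{j+1}\circ g=q_j$ near $C_j$, and $|q_0|,|q_l|\leq2^{10r}$ on $\Lambda$. Define
$$F_k=\eps_k\Big({\bf 1}_{C_0}q_0-{\bf 1}_{C_l}q_l+2^{10r}\sum_{j<l}\big|{\bf 1}_{C_j}-{\bf 1}_{C_{j+1}}\circ g\big|\Big),\qquad\Phi_k=\eps_k\sum_{j=1}^l{\bf 1}_{C_j}q_j.$$
The indicator functions, including those of the symmetric differences, are extended smoothly so as to be locally constant near $\Lambda$. Distinct cylinders of length $10r+1$ are at distance at least $e^{-O(r)}$, so $\|F_k\|_{C^s}\leq\eps_ke^{O_s(r)}$ for every $s$. Thus $F=\sum F_k$ is $C^\infty$, and it is $C^2$-small if $r_1$ is large.

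Let $\nu'$ be invariant, and $D=\bigcap_jg^{-j}C_j$. Then $\int_Dq_0\,d\nu'=\int_{g^lD}q_l\,d\nu'$, and
$$\nu'(C_0\setminus D)+\nu'(C_l\setminus g^lD)\leq\sum_{j<l}\nu'(C_j\,\triangle\,g^{-1}C_{j+1}).$$
Hence $\int F_k\,d\nu'\geq0$. By $(*)$, the symmetric differences miss $\Sigma$, so $F_k=\Phi_k\circ g-\Phi_k$ near $\Sigma$. Lemma \ref{realize} therefore applies, and $\sigma_F=\sum d\Phi_k$ on $\Sigma$.

Let $c$ be a concatenation that uses finitely many distinct generators. Replacing its far future, or its far past, by letters $0$ and $1$ gives points of $\Sigma$ that tend to $c$ horizontally, or vertically. At all these points, only a fixed finite number of the $d\Phi_k$ are non-zero. So the contingent cone of the graph above $c$ contains, up to sign,
$$(e_1,a(c)e_2)\quad\text{and}\quad(e_2,a(c)e_1),\qquad\text{where }a(c)=\sum_k\partial_1\partial_2\Phi_k(c).$$
By $(*)$, $a(c)$ depends only on the generator that covers position $0$ and on the position within it. All the terms of the sum are non-negative. If position $0$ lies in the part $B_k$ of $w_k$, the Jacobian in the relevant $q_j$ is at most $2^{r_k-r_k^2}$, so $a(c)\geq2^{r_k^2/2-r_k}$.

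Almost every point of $\Sigma$ is a concatenation. By truncation, it is a limit of points $c$ as above with $a(c)$ equal to a constant $a_0$. Each of its central blocks occurs in $B_k$ for large $k$, so it is also a limit of such points with $a(c)\to\infty$. Hence, up to sign, $(e_1,a_0e_2)$ and $(0,e_1)$ are both limits of contingent vectors. Their symplectic product is not zero. This proves assertion 2.

\subsection{A $C^2$ example that is not $1$-regular}
Now take $\Delta=1$ on all the branches. Then $Dg$ preserves the Hessian $B$ of the function $c_1c_2$.

Given the present state of the Markov chain, its past and its future are independent aperiodic positive recurrent chains. So, for almost every $c$ and every $k$, there are infinitely many $i$ such that one copy of $w_k$ begins at position $i$ and another ends at position $-i$. By $(*)$, a point of $\Sigma$ that agrees with $c$ up to the positions $\pm(i+10r_k)$ agrees with it up to $\pm(i+r_k^2)$. Therefore, for every $\theta>0$, almost every $c$ is the center of arbitrarily small closed discs that meet $\Sigma$ only inside the concentric open disc of ratio $\theta$.

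\begin{lemma}\label{hessian}
For all $\eps,\eps'>0$ there is a smooth function $\Phi$ with $\|\Phi\|_{C^1}\leq\eps'$, $\|\Phi\circ g-\Phi\|_{C^2}\leq\eps$ and $\nu\{D^2\Phi=B\}\geq1-\eps$.
\end{lemma}

\begin{demo}
Given $\delta>0$, choose a smooth $\psi:\R_+\to[0,1]$, supported in $[0,1)$ and equal to $1$ on some $[0,\theta]$, with $|t\psi'|+|t^2\psi''|\leq\delta$. By the Vitali--Besicovitch theorem, finitely many disjoint discs as above, of arbitrarily small radii, cover a set of measure at least $1-\delta$. On such a disc, of radius $\rho$ and in centered coordinates, put $\phi=\psi(|c|/\rho)c_1c_2$. Put $\phi=0$ elsewhere. Then $D^2\phi=\psi B+O(\delta)$ on the discs, and $\nu\{D^2\phi=B\}\geq1-\delta$.

Let $\Phi=\frac1N\sum_{j=0}^{N-1}\phi\circ g^j$. If the radii are small enough, the maps $g^{-j}$, $j\leq N$, are affine on the discs, $\|\Phi\|_{C^1}\leq\eps'$, and
$$\|\Phi\circ g-\Phi\|_{C^2}=O(1/N+100^{2N}\delta),\qquad\nu\{D^2\Phi=B\}\geq1-N\delta.$$
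Choose $N$ large, then $\delta$ small.
\end{demo}

Fix a small $\eps$. We choose functions $\Phi_k$ inductively by lemma \ref{hessian}, with $\eps2^{-k}$ in place of $\eps$, and put $P_k=\sum_{i\leq k}(-1)^i\Phi_i$. Once $P_k$ is known, take $\rho_k\leq1/k$ such that $D^2P_k$ varies by at most $1/k$ over distances $\rho_k$. Almost every point is a horizontal limit and a vertical limit of other points of $\Sigma$. So there is $\rho_k'>0$ such that, outside a set of measure $2^{-k}$, every point has a horizontal and a vertical neighbor in $\Sigma$ at distances in $[\rho'_k,\rho_k]$. We require the next functions to satisfy $\sum_{i>k}\|\Phi_i\|_{C^1}\leq\rho_k'/k$.

The limit $P=\lim P_k$ is $C^1$, and $F=P\circ g-P$ is $C^2$ and $C^2$-small. Lemma \ref{realize} applies, with $\sigma_F=dP$. By the Borel--Cantelli lemma, almost every $c$ has the above neighbors for all large $k$, and $D^2P_k(c)$ eventually alternates between two symmetric matrices $A$ and $A+B$. The difference quotients of $dP$ toward the $k$-th neighbors are given by $D^2P_k(c)$, up to $O(1/k)$. So the contingent cone of the graph contains, up to sign, $(e_1,Ae_1)$ and $(e_2,(A+B)e_2)$. Their symplectic product is $-1$. This proves assertion 3.

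\end{document}
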